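\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\C}{\mathbb{C}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\E}{\mathbb{E}}
\newcommand*{\dif}{\,\mathrm{d}}
\newcommand*{\inv}{^{-1}}
\newcommand*{\Gb}{G_{\bullet}}
\newcommand*{\poly}{P(\Z,\Gb)}
\newcommand*{\HKZ}{\mathcal{Z}}
\newcommand*{\aveFn}{\E_{n\in\Phi_N}}

\begin{document}
\title[Uniform Wiener-Wintner theorem for nilsequences]{A short proof of the uniform Wiener-Wintner theorem for nilsequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
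We give a short proof of the uniform Wiener-Wintner estimate for nilsequences of Eisner and Zorin-Kranich, and reduce the smoothness it requires on a $d$-dimensional nilmanifold to $\lfloor d/2\rfloor+1$ square integrable derivatives, which is the least possible number.
The proof rests on the fact that completing the corner of a cube is a linear operation in exponential coordinates.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Consider an invertible measure preserving transformation $T$ of a probability space $(X,\mu)$ and a function $f\in L^1(X)$.
Wiener and Wintner \cite{WW} showed that, outside a single null set of points $x$, the averages
\[
\frac1N\sum_{n=1}^N f(T^nx)\lambda^n
\]
converge for all $\lambda$ of modulus one.

Two lines of later work concern us.
The first enlarges the class of weights: to polynomial phases in the work of Lesigne \cite{Les}, and to nilsequences in that of Host and Kra \cite{HK09}.
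The second asks for convergence to zero uniformly in the weight when $f$ is orthogonal to a suitable factor.
This was obtained by Bourgain \cite{Bou} for linear phases, by Assani \cite{Ass} in a topological setting, and by Frantzikinakis \cite{Fra} for polynomial phases.
Eisner and Zorin-Kranich \cite{EZK} joined the two lines by proving a uniform estimate for nilsequences.
The purpose of this note is to give a simpler proof of their estimate.

Let $G$ be a nilpotent Lie group of dimension $d$, not necessarily connected, and let $\Gamma$ be a discrete cocompact subgroup.
The weights in question are the sequences $F(g(n)\Gamma)$, where $F$ is a function on the \emph{nilmanifold} $G/\Gamma$ and $g$ belongs to the set $\poly$ of polynomial sequences for a $\Gamma$-rational filtration $\Gb$ of length $l$.
Definitions are given in Section~\ref{sec:tools}.
We fix a tempered F\o{}lner sequence $(\Phi_N)$ in $\Z$, write $\E_{n\in A}$ for the average over a finite set $A$, and put
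\begin{equation}\label{eq:orders}
m=\lfloor d/2\rfloor+1,
\qquad
k=\sum_{r=1}^{l}(\dim G_r-\dim G_{r+1})\binom{l}{r-1}.
\end{equation}
The main result of \cite{EZK}, their Theorem 4.1, bounds the weighted averages in terms of the Sobolev norm $\|F\|_{W^{k,2^l}}$.
Theorem~\ref{thm:main} below is the same statement with the smaller norm $\|F\|_{W^{m,2}}$.
It yields the following form of \cite[Theorem 1.2]{EZK}, the uniform Wiener-Wintner theorem stated in their introduction.

\begin{theorem}[Uniform Wiener-Wintner theorem]\label{thm:WW}
Let $(X,\mu,T)$ be ergodic, let $\Gb$ be a $\Gamma$-rational filtration of length $l$, and suppose that $f\in L^1(X)$ has zero conditional expectation on the Host-Kra factor $\HKZ_l(X)$.
Then
\[
A_N(f,x):=\sup_{g\in\poly,\ \|F\|_{W^{m,2}(G/\Gamma)}\leq1}
\big|\aveFn f(T^nx)F(g(n)\Gamma)\big|
\]
tends to zero as $N\to\infty$ for a.e.\ $x$.
If $(X,T)$ is a uniquely ergodic topological system and $f$ is continuous, then the convergence is uniform in $x\in X$.
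\end{theorem}

On the Heisenberg nilmanifold, for instance, $W^{4,4}$ is replaced by $W^{2,2}$.
We have $m<k$ whenever $d\geq3$, which confirms the expectation in \cite{EZK} that $k$ is not optimal.
Section~\ref{sec:counterexample} shows that $m$ cannot be lowered in the $L^2$ scale.

Two methods have been used to bound correlations with nilsequences by uniformity seminorms.
The one in \cite{EZK}, which builds on \cite[\S7]{GT12} (compare \cite[Appendix G]{GTZ}), is an induction on $l$.
At each step $F$ is expanded in vertical characters, and van der Corput's inequality leads to a new nilmanifold.
One has to check that its filtration is rational, renormalize the polynomial sequence, and follow the Sobolev norms through the construction.
This takes a product estimate, a Bessel-type inequality in $L^p$, a summation lemma and an embedding theorem for vertical characters.
None of these steps occurs in the present proof.

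The other method is due to Green and Tao \cite[\S11]{GT10} and to Host and Kra \cite[\S5]{HK09}, and it is our starting point.
The last vertex of an $(l+1)$-dimensional cube in $G/\Gamma$ is determined by the others.
One writes the value of $F$ at that vertex as a combination of products of functions of the other vertices, and applies the Cauchy-Schwarz inequality.
In those papers the products come from approximation or Fourier expansion on a Cartesian power of $G/\Gamma$.
This is expensive: the order of smoothness recorded for this method in \cite[\S4]{EZK} is $d(2^l-1)$, and in general it does not give the order $k$.

Our observation is that the last vertex is given by a \emph{homomorphism} of Lie groups.
In exponential coordinates it is therefore a sum of terms each depending on one other vertex, and a character of the Lie algebra turns this sum into a product.
So Fourier inversion in $\R^d$, applied to $F$ itself, separates the variables.
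This is Lemma~\ref{lem:separation}, the only step for which we claim novelty.
It is related in spirit to the reduction of two-step nilsequences to locally quadratic phases in \cite{GT08}.
The other two lemmas are standard, and we prove them in full.

\section{Notation and tools}\label{sec:tools}
We write $T^jf=f\circ T^j$.
Functions in $L^\infty(X)$ are taken to be defined and bounded everywhere.
The F\o{}lner property means that $|\Phi_N\triangle(\Phi_N+j)|/|\Phi_N|\to0$ for each $j\in\Z$, and temperedness means that $|\bigcup_{M<N}(\Phi_N-\Phi_M)|=O(|\Phi_N|)$.

\begin{definition}[Generic points]
A point $x$ is \emph{generic} for $f$ if $\aveFn f(T^nx)\to\int f\dif\mu$.
It is \emph{fully generic} for $f\in L^\infty(X)$ if it is generic for each element of the algebra generated by the functions $T^jf$ and $T^j\bar f$, $j\in\Z$.
\end{definition}

\begin{definition}[Uniformity seminorms]
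For an ergodic system and $f\in L^\infty(X)$ let
\[
\|f\|_{U^1}=\Big|\int f\dif\mu\Big|,
\qquad
\|f\|_{U^{s+1}}^{2^{s+1}}=\limsup_{J\to\infty}\frac1J\sum_{j=1}^J\|T^jf\cdot\bar f\|_{U^s}^{2^s}.
\]
\end{definition}
These quantities do not change when $f$ is replaced by $Tf$ or $\bar f$.
Two results about ergodic systems are quoted, and only in order to deduce Theorem~\ref{thm:WW} from Theorem~\ref{thm:main}.
First, for each $f\in L^1(X)$ almost every point is generic \cite[Theorem 1.2]{Lin}; hence for bounded $f$ almost every point is fully generic.
Second, a bounded $f$ satisfies $\|f\|_{U^{l+1}}=0$ if and only if $\E(f|\HKZ_l(X))=0$ \cite[Lemma 4.3]{HK05}.

The next lemma is Gowers' iterated Cauchy-Schwarz argument \cite{Gow}.
For a tuple $K=(K_1,\dots,K_s)$ of positive integers let $[K]=\prod_{i}\{1,\dots,K_i\}$, and for $h\in\Z^s$ let $\Sigma h=h_1+\dots+h_s$.
Define $\Psi_Kf=f$ if $K$ is the empty tuple, and otherwise
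\[
\Psi_Kf=\E_{1\leq j,j'\leq K_s}\Psi_{K'}(T^jf\cdot T^{j'}\bar f),
\qquad K'=(K_1,\dots,K_{s-1}).
\]
Thus $\Psi_Kf$ is a polynomial in finitely many translates of $f$ and $\bar f$.

\begin{lemma}[Cauchy-Schwarz]\label{lem:CS}
Let $(X,\mu,T)$ be ergodic, $f\in L^\infty(X)$ and $s\geq1$.
\begin{enumerate}
\item If $B_1,\dots,B_s\colon[K]\to\C$ are bounded by $1$ and $B_i(h)$ does not depend on $h_i$, then for every $x\in X$
\[
\Big|\E_{h\in[K]}f(T^{\Sigma h}x)\prod_{i=1}^sB_i(h)\Big|^{2^s}\leq\Psi_Kf(x).
\]
\item $\displaystyle\limsup_{K_s\to\infty}\dots\limsup_{K_1\to\infty}\int\Psi_Kf\dif\mu\leq\|f\|_{U^s}^{2^s}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $s=1$ we have $\Psi_Kf=|\E_{1\leq j\leq K_1}T^jf|^2$, so (1) is clear and (2) follows from the mean ergodic theorem.
Let $s\geq2$ and assume both claims for $s-1$.

Write $h=(h',j)$.
The Cauchy-Schwarz inequality in $h'$ removes $B_s$ and bounds the squared modulus of the average in (1) by
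\[
\E_{j,j'}\Big|\E_{h'\in[K']}(T^jf\cdot T^{j'}\bar f)(T^{\Sigma h'}x)\prod_{i<s}B_i(h',j)\overline{B_i(h',j')}\Big|.
\]
Raising this to the power $2^{s-1}$ and using Jensen's inequality and the inductive hypothesis, we get (1).

For (2) put $c_t=\|T^tf\cdot\bar f\|_{U^{s-1}}^{2^{s-1}}=c_{-t}$.
By the inductive hypothesis the $s-1$ inner upper limits give at most
\[
\E_{1\leq j,j'\leq K_s}c_{j-j'}=\frac1{K_s^2}\sum_{r=0}^{K_s-1}\sum_{|t|\leq r}c_t.
\]
The sum over $t$ is at most $(2r+1)(\|f\|_{U^s}^{2^s}+o(1))$ as $r\to\infty$, and $\sum_{r<K_s}(2r+1)=K_s^2$.
\end{proof}

\begin{definition}[Filtrations and polynomials]
A \emph{filtration of length $l\geq0$} is a chain of closed subgroups $G=G_0=G_1\geq G_2\geq\cdots$ with $[G_i,G_j]\subset G_{i+j}$ and $G_{l+1}=\{1\}$.
We call it \emph{$\Gamma$-rational} if $\Gamma\cap G_i$ is cocompact in $G_i$ for all $i$.
For $g\colon\Z\to G$ put $D_jg(n)=g(n)\inv g(n+j)$.
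The set $\poly$ consists of those $g$ for which every $r$-fold derivative $D_{j_1}\cdots D_{j_r}g$ has values in $G_r$, for all $r\geq0$.
\end{definition}
In \cite{EZK} rationality also includes the existence of an adapted Mal'cev basis, which we will not need.

\begin{definition}[Sobolev norms]
Fix a basis $X_1,\dots,X_d$ of the Lie algebra $\mathfrak g$ of $G$, and use it to identify $\mathfrak g$ with $\R^d$.
It acts on functions on $G/\Gamma$ by $X_iF(y)=\frac{\mathrm d}{\mathrm dt}F(\exp(tX_i)y)|_{t=0}$.
The norm $\|F\|_{W^{j,p}}$ is the $\ell^p$ sum of the norms $\|X_{i_1}\cdots X_{i_r}F\|_{L^p}$, $0\leq r\leq j$, taken with respect to the Haar probability measure.
\end{definition}

Constants implied by $\lesssim$ depend only on $G$, $\Gamma$, $\Gb$ and the basis.
The orders in \eqref{eq:orders} satisfy
\begin{equation}\label{eq:compare}
\|F\|_{W^{m,2}}\lesssim\|F\|_{W^{k,2^l}}.
\end{equation}
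Indeed, if $d\geq1$, then $2^l\geq2$ and $k\geq\sum_{r=1}^l(\dim G_r-\dim G_{r+1})=d\geq m$.
If $d=0$, then $G/\Gamma$ is finite and all norms are equivalent.

\section{Corners of cubes}\label{sec:cubes}
Fix a $\Gamma$-rational filtration $\Gb$ of length $l$ and put $s=l+1$.
The vertices of the $s$-dimensional cube will be the subsets of $S=\{1,\dots,s\}$.
Let $Q$ be the set of all vertices and $I=Q\setminus\{S\}$.
For $h\in\Z^s$ and $\omega\in Q$ write $\Sigma_\omega h=\sum_{i\in\omega}h_i$.

The following facts about the Host-Kra cube group are well known, see \cite[Appendix E]{GT10}, \cite[\S6]{GT12} or \cite{Can}.
When $l=1$ they reduce to the identity $g(n+h_1+h_2)=g(n+h_1)g(n+h_2)g(n)\inv$.

\begin{lemma}[The corner homomorphism]\label{lem:corner}
There are a closed subgroup $H\leq G^I$ and a continuous homomorphism $\theta\colon H\to G$ with the following properties.
\begin{enumerate}
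\item The group $\Lambda=H\cap\Gamma^I$ is cocompact in $H$, and $\theta(\Lambda)\subset\Gamma$.
\item For $g\in\poly$, $n\in\Z$ and $h\in\Z^s$, the tuple $c=(g(n+\Sigma_\omega h))_{\omega\in I}$ lies in $H$, and $\theta(c)=g(n+\Sigma h)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Order the vertices $\alpha\in Q$ by the value of $\sum_{i\in\alpha}2^i$.
This order refines inclusion, and all products over vertices are taken in increasing order.
For $c\in G^Q$ the triangular system
\begin{equation}\label{eq:triangular}
c_\omega=\prod_{\alpha\subseteq\omega}a_\alpha\qquad(\omega\in Q)
\end{equation}
has a unique solution, and $a_\alpha=a_\alpha(c)$ is a fixed group word in the $c_\omega$ with $\omega\subseteq\alpha$.
Let $C$ be the set of $c$ such that $a_\alpha(c)\in G_{|\alpha|}$ for all $\alpha$.

We claim that $C$ is a group in which $C\cap\Gamma^Q$ is cocompact.
Let $a^{[\alpha]}\in G^Q$ equal $a$ at the vertices containing $\alpha$ and $1$ elsewhere, and let $A_\alpha=\{a^{[\alpha]}:a\in G_{|\alpha|}\}$.
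Then $C=\prod_\alpha A_\alpha$ by \eqref{eq:triangular}.
Suppose, by downward induction on $\alpha$, that the claim holds for $C'=\prod_{\beta>\alpha}A_\beta$.
The identity $[a^{[\alpha]},b^{[\beta]}]=[a,b]^{[\alpha\cup\beta]}$ gives $[A_\alpha,A_\beta]\subset A_{\alpha\cup\beta}\subset C'$ for $\beta>\alpha$.
So $A_\alpha$ normalizes $C'$, and $A_\alpha C'$ is a group.
We can write $A_\alpha=E(A_\alpha\cap\Gamma^Q)$ and $C'=E'(C'\cap\Gamma^Q)$ with compact sets $E,E'$.
Then
\[
A_\alpha C'=EC'(A_\alpha\cap\Gamma^Q)=EE'(C'\cap\Gamma^Q)(A_\alpha\cap\Gamma^Q),
\]
which completes the induction.

Since $G_s$ is trivial, $C$ is the graph of the map $\theta(c)=\prod_{\alpha\in I}a_\alpha(c)$ over the closed set
\[
H=\{c\in G^I:a_\alpha(c)\in G_{|\alpha|}\text{ for all }\alpha\in I\}.
\]
By the claim $H$ is a group, $\theta$ is a homomorphism and $\Lambda$ is cocompact.
Being a group word, $\theta$ is continuous and maps $\Lambda$ into $\Gamma$.

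For (2) put $D_\alpha=D_{h_{i_1}}\cdots D_{h_{i_r}}$ for $\alpha=\{i_1<\dots<i_r\}$.
Every sequence $g$ satisfies Newton's formula
\[
g(n+\Sigma_\omega h)=\prod_{\alpha\subseteq\omega}D_\alpha g(n).
\]
This follows by induction on $|\omega|$: if $i=\max\omega$ and $\omega'=\omega\setminus\{i\}$, then the left-hand side is $g(n+\Sigma_{\omega'}h)\cdot D_{h_i}g(n+\Sigma_{\omega'}h)$, and we expand both factors.
For $g\in\poly$ we have $D_\alpha g(n)\in G_{|\alpha|}$, so $(g(n+\Sigma_\omega h))_{\omega\in Q}$ lies in $C$, the graph of $\theta$.
\end{proof}

We come to the key step.
It uses only property (1) of the pair $(H,\theta)$.

\begin{lemma}[Separation of variables]\label{lem:separation}
There are a finite set $\mathcal R$ and functions $b_{R,\omega}\colon\R^d\times G/\Gamma\to\C$ \textup($R\in\mathcal R$, $\omega\in I$\textup), bounded by $1$ and continuous in the first variable, such that the following holds.
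For each smooth $F$ on $G/\Gamma$ there are $w_R\in L^1(\R^d)$ with $\sum_R\|w_R\|_{1}\lesssim\|F\|_{W^{m,2}}$ and
\begin{equation}\label{eq:separation}
F(\theta(c)\Gamma)=\sum_{R\in\mathcal R}\int_{\R^d}w_R(\xi)\prod_{\omega\in I}b_{R,\omega}(\xi,c_\omega\Gamma)\dif\xi
\qquad\text{for all }c\in H.
\end{equation}
\end{lemma}
\begin{proof}
Put $Y=G/\Gamma$ and $M=H/\Lambda$.
The natural map $M\to Y^I$ is continuous and injective and $M$ is compact, so we may regard $M$ as a topological subspace of $Y^I$.
Define $\Theta\colon M\to Y$ by $\Theta(c\Lambda)=\theta(c)\Gamma$.
Let $\mathfrak h\subset\mathfrak g^I$ be the Lie algebra of $H$.
Extend the differential $\mathfrak h\to\mathfrak g$ of $\theta$ linearly to $\mathfrak g^I$, and write the extension as $v\mapsto\sum_\omega L_\omega v_\omega$.
Since $\theta$ is a homomorphism,
\begin{equation}\label{eq:linear}
\Theta(\exp(v)z)=\exp\Big(\sum_{\omega\in I}L_\omega v_\omega\Big)\Theta(z)
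\qquad(v\in\mathfrak h,\ z\in M).
\end{equation}

As $Y$ is compact, there is an open ball $B\subset\mathfrak g$ centered at $0$ such that for each $y\in Y$ the map $u\mapsto\exp(u)y$ is a diffeomorphism of $2B$ onto an open set.
Let $V$ be the set of $v\in\mathfrak h$ for which all $v_\omega$ and $\sum_\omega L_\omega v_\omega$ lie in $B$.
Then $\exp(V)z$ is a neighborhood of $z$ in $M$ for every $z\in M$.
Partition $Y$ into finitely many sets of small diameter, and let $\mathcal R$ be the family of products $R=\prod_{\omega\in I}R_\omega$ of these sets that meet $M$.
By Lebesgue's covering lemma, if the partition is fine enough, then for each $R\in\mathcal R$ there is $z_R=(z_{R,\omega})_\omega\in M$ with
\[
R\cap M\subset\exp(V)z_R.
\]
For $y\in Y$ let $v_{R,\omega}(y)$ be the unique $u\in B$ with $y=\exp(u)z_{R,\omega}$ if there is one, and $0$ otherwise.

Fix $\chi\in C_c^\infty(2B)$ equal to $1$ on $B$, and set $\phi_R(u)=\chi(u)F(\exp(u)\Theta(z_R))$.
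A point $(y_\omega)\in R\cap M$ has the form $\exp(v)z_R$ with $v\in V$, and necessarily $v_\omega=v_{R,\omega}(y_\omega)$.
By \eqref{eq:linear} and Fourier inversion,
\[
F\big(\Theta((y_\omega))\big)
=\phi_R\Big(\sum_\omega L_\omega v_{R,\omega}(y_\omega)\Big)
=\int_{\R^d}\widehat{\phi_R}(\xi)\prod_\omega e^{2\pi i\,\xi\cdot L_\omega v_{R,\omega}(y_\omega)}\dif\xi.
\]
The sets $R\cap M$ partition $M$, so \eqref{eq:separation} holds with
\[
w_R=\widehat{\phi_R},\qquad
b_{R,\omega}(\xi,y)=1_{R_\omega}(y)\,e^{2\pi i\,\xi\cdot L_\omega v_{R,\omega}(y)}.
\]
Finally, since $2m>d$, the Cauchy-Schwarz inequality and Plancherel's theorem give
\[
\|\widehat{\phi_R}\|_1
\leq\|(1+|\xi|)^{-m}\|_2\,\|(1+|\xi|)^m\widehat{\phi_R}\|_2
\lesssim\|\phi_R\|_{W^{m,2}(\R^d)}
\lesssim\|F\|_{W^{m,2}(G/\Gamma)}.
\]
The last step holds because $\chi$ has compact support in a chart, in which the coordinate derivatives are combinations of $X_1,\dots,X_d$ with smooth coefficients and the Haar measure has a smooth positive density.
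\end{proof}

\section{The main estimate}\label{sec:estimate}
In view of \eqref{eq:compare}, the following theorem contains \cite[Theorem 4.1]{EZK}.

\begin{theorem}[Uniform control of weighted averages]\label{thm:main}
Let $(X,\mu,T)$ be ergodic, let $x$ be fully generic for $f\in L^\infty(X)$, and let $l\geq0$ and $\epsilon>0$.
Then there is $N_0=N_0(f,x,l,\epsilon)$ such that
\begin{equation}\label{eq:main}
\big|\aveFn f(T^nx)F(g(n)\Gamma)\big|
\lesssim\|F\|_{W^{m,2}(G/\Gamma)}\big(\|f\|_{U^{l+1}}+\epsilon\big)
\end{equation}
for all $N\geq N_0$, all nilmanifolds $G/\Gamma$ with a $\Gamma$-rational filtration $\Gb$ of length $l$, all smooth $F$ on $G/\Gamma$ and all $g\in\poly$.
Here $m=\lfloor\frac12\dim G\rfloor+1$, and the implied constant depends only on $G$, $\Gamma$, $\Gb$ and the basis defining the Sobolev norm.

If $(X,T)$ is a uniquely ergodic topological system and $f\in C(X)$, then one $N_0$ serves for all $x\in X$.
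\end{theorem}
\begin{proof}
Let $s=l+1$.
By Lemma~\ref{lem:CS}(2) we can fix $K=(K_1,\dots,K_s)$, depending only on $f$, $l$ and $\epsilon$, such that $\Psi=\Psi_Kf\geq0$ satisfies
\begin{equation}\label{eq:choice}
\Big(\int\Psi\dif\mu\Big)^{1/2^s}<\|f\|_{U^s}+\epsilon.
\end{equation}

Given $G/\Gamma$, $\Gb$, $F$ and $g$, put $a_n=F(g(n)\Gamma)$.
Lemmas~\ref{lem:corner} and~\ref{lem:separation} give, for all $n\in\Z$ and $h\in\Z^s$,
\[
a_{n+\Sigma h}=\sum_{R}\int w_R(\xi)\prod_{\omega\in I}b_{R,\omega}\big(\xi,g(n+\Sigma_\omega h)\Gamma\big)\dif\xi,
\qquad
W:=\sum_R\|w_R\|_1\lesssim\|F\|_{W^{m,2}}.
\]
In particular $|a_n|\leq W$ for all $n$.
Each $\omega\in I$ omits some $i\in S$, and the corresponding factor does not depend on $h_i$.
Grouping the factors by the least omitted index, we can apply Lemma~\ref{lem:CS}(1) at the point $T^nx$ for each $R$ and $\xi$.
This yields
\[
\big|\E_{h\in[K]}f(T^{n+\Sigma h}x)a_{n+\Sigma h}\big|\leq W\,\Psi(T^nx)^{1/2^s}.
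\]
Now average over $n\in\Phi_N$.
On the left, removing the shift by $\Sigma h$ costs at most $W\|f\|_\infty\delta_N$, where
\[
\delta_N=\max_{h\in[K]}\frac{|\Phi_N\triangle(\Phi_N+\Sigma h)|}{|\Phi_N|}\to0.
\]
On the right we use Jensen's inequality.
Thus for every $N$ and every $x$
\begin{equation}\label{eq:finite}
\big|\aveFn f(T^nx)a_n\big|
\leq W\Big(\big(\aveFn\Psi(T^nx)\big)^{1/2^s}+\|f\|_\infty\delta_N\Big).
\end{equation}
The factor multiplying $W$ does not involve the nilmanifold, $F$ or $g$.
Since $x$ is generic for $\Psi$, this factor converges to the left-hand side of \eqref{eq:choice}, and \eqref{eq:main} follows.

In the uniquely ergodic case $\Psi$ is continuous, so $\aveFn\Psi(T^nx)\to\int\Psi\dif\mu$ uniformly in $x$.
(For any points $x_N$, every weak$^*$ limit point of the empirical measures of $(T^nx_N)_{n\in\Phi_N}$ is invariant and hence equals $\mu$.)
Therefore \eqref{eq:finite} gives an $N_0$ independent of $x$.
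\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:WW}]
The bound $|a_n|\leq W$, applied to constant $g$, shows that $\|F\|_\infty\lesssim\|F\|_{W^{m,2}}$.
So elements of $W^{m,2}$ are understood as continuous functions, and by density the supremum defining $A_N$ may be restricted to smooth $F$.
If $f$ is bounded, then $\|f\|_{U^{l+1}}=0$, and both assertions follow from Theorem~\ref{thm:main}.

For general $f$ choose bounded $f_j\to f$ in $L^1(X)$.
Since $\E(f_j|\HKZ_l(X))\to0$ in $L^1(X)$, we may subtract these conditional expectations and assume that they vanish.
We have
\[
A_N(f,x)\lesssim A_N(f_j,x)+\aveFn|f-f_j|(T^nx).
\]
By the bounded case and the genericity of a.e.\ $x$ for $|f-f_j|$, it follows that $\limsup_NA_N(f,x)\lesssim\|f-f_j\|_1$ for a.e.\ $x$ and all $j$.
Let $j\to\infty$.
\end{proof}

\section{A counterexample}\label{sec:counterexample}
On no nilmanifold of positive dimension can $W^{m,2}$ be replaced in Theorem~\ref{thm:main} by $W^{j,2}$ with an integer $0\leq j<m$.
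The obstruction is the classical failure of the Sobolev embedding at the critical order.

\begin{example}
Let $d\geq1$ and $j\leq d/2$.
For $f\equiv1$ and $g\equiv1$, the estimate \eqref{eq:main} with $j$ in place of $m$ would give $|F(\Gamma)|\lesssim\|F\|_{W^{j,2}}$ for all smooth $F$.
With $B$ and $\chi$ as in the proof of Lemma~\ref{lem:separation}, let
\[
F_J(\exp(u)\Gamma)=\sum_{r=1}^J\frac{\chi(2^ru)}r\qquad(u\in2B),
\]
and extend $F_J$ by zero.
The $L^2$ norm of the $r$-th summand is $O(2^{-rd/2})$.
Its derivatives of order $1\leq t\leq j$ have $L^2$ norm $O(r\inv2^{r(t-d/2)})=O(r\inv)$ and are supported in the annulus $2^{-r}(2B\setminus B)$.
These annuli are disjoint, so $\|F_J\|_{W^{j,2}}$ is bounded in $J$.
However, $F_J(\Gamma)=\sum_{r\leq J}r\inv\to\infty$.
\end{example}

For $l=1$ this determines the optimal order in the scale $W^{j,2^l}$ used in \cite{EZK}.
For $l\geq2$ we make no claim of optimality in that scale.

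\end{document}
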